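# A condensation proof of the Glasner–Megrelishvili characterization of tame systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glasner and Megrelishvili characterized tame dynamical systems by eventual fragmentability. They deduced that a subshift is tame exactly when every infinite set of coordinates has an infinite subset onto which the subshift projects countably. We give a short, self-contained proof in full generality, including the characterization by representations on Banach spaces not containing $\ell_1$. The main step is one diagonalization over a countable base, followed by a condensation argument. We assume no Ramsey theorem, no form of Rosenthal's dichotomy, and no theorem of Bourgain, Fremlin and Talagrand.

## 1. The theorem

Compact spaces are nonempty and Hausdorff, and Banach spaces are real.

**Families.** A sequence of real functions $(f_n)$ is *independent* if there are $a<b$ such that $H_1\cap\dots\cap H_k\neq\emptyset$ for every $k$ and every choice of $H_i\in\{\{f_i<a\},\{f_i>b\}\}$. A uniformly bounded family is *tame* if it contains no independent sequence.

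Let $F$ be a family of maps from a space $X$ to a uniform space, and let $\varepsilon$ be an entourage. Call $F$ *$\varepsilon$-nonsensitive on* $A\subseteq X$ if there is a nonempty relatively open $U\subseteq A$ such that $f(U)$ is $\varepsilon$-small for all $f\in F$. Call $F$ *$\varepsilon$-fragmented* if this holds for every nonempty $A$, or equivalently for every nonempty closed $A$. A family, or a single map, is *fragmented* if it is $\varepsilon$-fragmented for every $\varepsilon$.

A uniformly bounded sequence of maps $g_n$ from $X$ to a metric space is *$\rho$-separable* if $X$ is separable for the pseudometric
$$\rho(x,y)=\sup_n d(g_n(x),g_n(y)).$$
A pseudometric is separable exactly when, for each $\varepsilon>0$, there is a countable cover by sets of diameter at most $\varepsilon$. By taking common refinements, the maximum of finitely many separable pseudometrics is separable.

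**Systems.** A *system* is a compact space $X$ with a separately continuous action of a semitopological monoid $S$, whose identity $e$ acts trivially. Let $E$ be the closure of the translations in $X^X$. The system is *tame* if every $p\in E$ is fragmented.

For $f\in C(X)$, put $(fs)(x)=f(sx)$. The function $f$ is *tame* if it factors through a continuous function on a tame factor of $X$. Its *cyclic factor* $X_f$ is the image of $X$ under $x\mapsto(f(sx))_{s\in S}$, with the shift action $(t\omega)(s)=\omega(st)$.

A Banach space is *Rosenthal* if it contains no isomorphic copy of $\ell_1$. A *representation* of the system on a Banach space $V$ consists of:

- a right action of the monoid $S$ on $V$ by linear contractions, with weakly continuous orbit maps;
- a bounded weak\* continuous map $\alpha:X\to V^*$ satisfying $\langle v,\alpha(sx)\rangle=\langle vs,\alpha(x)\rangle$.

It is *faithful* if $\alpha$ is injective. It *represents* an invariant family $F\subseteq C(X)$ if there is a bounded equivariant map $\nu:F\to V$ with $f(x)=\langle\nu(f),\alpha(x)\rangle$. A system is *WRN* if it has a faithful representation on a Rosenthal space.

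The main theorem of [GM] is the characterization announced in its title and abstract. We state it in four parts.

**Theorem A (families).** *For a compact space $X$ and a bounded $F\subseteq C(X)$, the following are equivalent.*

- (a) *$F$ is tame.*
- (b) *Every function in the pointwise closure of $F$ is fragmented.*
- (c) *Every sequence in $F$ has a $\rho$-separable subsequence.*
- (d) *Every sequence in $F$ has a fragmented subsequence; that is, $F$ is eventually fragmented.*
- (e) *For every nonempty closed $A\subseteq X$ and $\varepsilon>0$, every sequence in $F$ has a subsequence that is $\varepsilon$-nonsensitive on $A$.*
- (f) *Every sequence in $F$ has a pointwise convergent subsequence.*
- (g) *$F$ is totally bounded in $L^1(\mu)$ for every Radon probability measure $\mu$ on $X$.*

**Theorem B (systems; [GM, Theorem 4.9]).** *The following are equivalent.*

1. *The system $X$ is tame.*
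2. *For every entourage $\varepsilon$, every sequence of translations has an $\varepsilon$-fragmented subsequence.*
3. *Representations on Rosenthal spaces separate the points of $X$.*
4. *Every $f\in C(X)$ is tame.*

*If $X$ is metric, these are also equivalent to the following.*

5. *Every $p\in E$ is of Baire class 1.*
6. *$X$ has a faithful representation on a Rosenthal space, which may be taken separable.*
7. *Every sequence of translations has a subsequence whose restriction to each nonempty closed set has a point of equicontinuity.*
8. *Every sequence of translations has a fragmented subsequence.*
9. *Every sequence of translations has a $\rho$-separable subsequence.*

**Theorem C (functions; [GM, Theorem 4.8]).** *For a system $X$ and $f\in C(X)$, the following are equivalent.*

1. *$f$ is tame.*
2. *$fS$ satisfies the conditions of Theorem A.*
3. *$fS$ is represented on a Rosenthal space.*
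4. *$X_f$ is WRN.*
5. *$f$ comes from a WRN factor.*

**Theorem D (subshifts; [GM, Theorem 5.5]).** *Let $S$ be a discrete monoid, $\Sigma\subset\mathbb Z$ a finite alphabet, and $X\subseteq\Sigma^S$ a subshift. The following are equivalent.*

1. *$X$ is tame.*
2. *Every infinite $L\subseteq S$ contains an infinite $K$ such that the projection $\pi_K(X)\subseteq\Sigma^K$ is countable.*
3. *$X$ is WRN.*

In [GM] the eventual conditions are phrased with infinite subfamilies instead of sequences. The two forms agree, because every sequence has a constant or an injective subsequence, and constant sequences satisfy all these conditions.

## 2. Earlier proofs and what is new

The proof of B(1)⇒(2) in [GM] passes to metrizable factors. It then uses the theorem of Bourgain, Fremlin and Talagrand that Rosenthal compacta are Fréchet [BFT], followed by a version of Osgood's theorem. The results on functions and subshifts rest on theorems of Rosenthal [R74] and Talagrand [T], and on a separability theorem modelled on Namioka's work [N]. The representation theorem is imported from [GM12, GM13]. The subshift characterization was later published in [GM18].

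The shortest route I know through the literature is
$$\text{no independent sequence}\ \Rightarrow\ \text{convergent subsequence}\ \Rightarrow\ \text{fragmented subsequence}\ \Rightarrow\ \rho\text{-separable subsequence}.$$
Its first step is Rosenthal's dichotomy, which for subshifts contains the whole difficulty of this chain. The original proof [R74] extracts a new subsequence at every stage of an induction. The usual later proofs use an infinite Ramsey theorem [F, B, G].

The contribution here is the proof; I claim no new equivalence. There are three simplifications.

1. **Separability is proved first.** Proposition 2 goes directly from the absence of independent sequences to $\rho$-separability, with one diagonalization and on an arbitrary set. Fragmentability and Rosenthal's dichotomy then follow in a few lines each.
2. **One elementary lemma does the combinatorics.** Lemma 1 finishes Proposition 2. It also gives fragmentability of pointwise limits and weak continuity of the representations. No reduction to metrizable factors is needed.
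3. **The representation theorem uses total boundedness.** Condition (g) passes immediately to convex hulls and uniform approximations, so no structure theory of Rosenthal spaces is needed.

Several ingredients are classical. Lemma 1 is the standard way of building independent sequences; compare [OR, BFT]. Proposition 2 combines the Cantor–Bendixson condensation argument with Rosenthal's idea of stabilizing a closed set along subsequences [R77]. The minimal-set argument in Section 4 is standard. Lemma 5 and the measure-theoretic viewpoint come from [BFT, T]. The space in Proposition 6 is that of Davis, Figiel, Johnson and Pełczyński [DFJP], used for this purpose in [GM12, GM13].

All these ingredients are proved below. We assume only textbook topology, measure theory and functional analysis.

## 3. The main argument

For $a<b$, say that a function *splits* a set $Z$ *at* $(a,b)$ if it takes both a value $<a$ and a value $>b$ on $Z$.

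For functions bounded in absolute value by $C$, the *$\delta$-grid* is the finite set of pairs $(j\delta,(j+1)\delta)$ with $j\in\mathbb Z$ and $|j\delta|\le C$. A function that splits $Z$ at no pair of this grid has oscillation at most $2\delta$ on $Z$.

**Lemma 1.** *Let $F$ be a family of continuous real functions on a nonempty topological space $A$, and let $a<b$. Suppose that any finitely many nonempty open sets are split at $(a,b)$ by a common member of $F$. Then $F$ contains an independent sequence.*

*Proof.* Suppose $f_1,\dots,f_k$ have been chosen so that all $2^k$ sets $H_1\cap\dots\cap H_k$ are nonempty. For $k=0$, the only such set is $A$. These sets are open, so we can choose $f_{k+1}$ splitting all of them. ∎

**Proposition 2.** *Every sequence $(f_n)$ in a tame family of functions on a set $X$ has a $\rho$-separable subsequence.*

*Proof.* Give $X$ the topology generated by the $f_n$, and fix a countable base.

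For infinite $M\subseteq\mathbb N$ and $a<b$, call a set *$(M,a,b)$-thin* if it is a countable union of pieces, none of which is split at $(a,b)$ by any $f_n$ with $n\in M$. Thinness passes to subsets and countable unions. It also passes from $M$ to $M'$ whenever $M'\setminus M$ is finite: for each new index $n$, cut every piece into its parts in $\{f_n<a\}$ and $\{f_n\ge a\}$.

*Diagonalization.* List the triples $(U,a,b)$ with $U$ basic and $a<b$ rational. Start with the index set $\mathbb N$ and go through the list. At each step, if possible, shrink the current index set to an infinite $N$ for which $U$ is $(N,a,b)$-thin. Let $M$ be an infinite set contained, up to finitely many elements, in each of these decreasing index sets. Then, for every listed triple,

$(*)$ if $U$ is $(M',a,b)$-thin for some infinite $M'\subseteq M$, then $U$ is $(M,a,b)$-thin.

Indeed, a tail of $M'$ was an available choice when that triple was considered.

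*Condensation.* Fix rational $a<b$, and omit them from the notation. Let $T$ be the union of the $M$-thin basic sets. Then $T$ is $M$-thin. Suppose that $A=X\setminus T$ is nonempty. For a basic set $U$ meeting $A$, put
$$M'=\{n\in M: f_n\text{ does not split }U\cap A\}.$$
If $M'$ were infinite, then $U\subseteq T\cup(U\cap A)$ would be $M'$-thin. By $(*)$ we would have $U\subseteq T$, which is false.

Thus every nonempty relatively open subset of $A$ is split by $f_n$ for all but finitely many $n\in M$. Lemma 1 gives an independent sequence, a contradiction. Hence $X=T$.

So $X$ is $(M,a,b)$-thin for all rational $a<b$. For rational $\delta>0$, take the common refinement of the countable covers belonging to the pairs of the $\delta$-grid. It is a countable cover, and every $f_n$ with $n\in M$ has oscillation at most $2\delta$ on each piece. Therefore $(f_n)_{n\in M}$ is $\rho$-separable. ∎

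For the coordinate functions on $X\subseteq\{0,1\}^{\mathbb N}$, only the pair $(1/3,2/3)$ is needed, and "$M$-thin" simply means "having countable projection on $M$".

**Lemma 3.** *Let $(g_n)$ be a $\rho$-separable sequence of continuous maps from a compact space $X$ to a metric space. Its restriction to each nonempty closed $A\subseteq X$ has a point of equicontinuity. In particular, it is fragmented.*

*Proof.* Closed $\rho$-balls are closed in $X$. For each $k$, cover $A$ by countably many such balls of radius $1/k$. By the Baire category theorem, the relative interiors of their intersections with $A$ have a dense open union $G_k\subseteq A$. The set $\bigcap_kG_k$ is nonempty, and each of its points is a point of equicontinuity. ∎

## 4. Proof of Theorem A

Proposition 2 gives (a)⇒(c), Lemma 3 gives (c)⇒(d), and (d)⇒(e) is trivial.

**(c)⇒(f)⇒(g).** From a $\rho$-separable sequence, extract a subsequence converging on a countable $\rho$-dense set. Its terms are 1-Lipschitz for $\rho$, so it converges everywhere. By dominated convergence, a uniformly bounded pointwise convergent sequence is Cauchy in every $L^1(\mu)$. So (f) implies total boundedness.

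**(a)⇒(b).** Let $p$ lie in the pointwise closure of $F$, let $A\subseteq X$ be nonempty, and let $a<b$. If $p$ splits finitely many sets, then some member of $F$ splits them all, since this involves strict inequalities at finitely many points. By Lemma 1, some nonempty relatively open subset of $A$ is therefore not split by $p$ at $(a,b)$.

Apply this successively to the pairs of the $\delta$-grid, each time inside the set just found. We obtain a nonempty relatively open subset of $A$ on which $p$ has oscillation at most $2\delta$.

**Each of (b), (e), (g) implies (a).** Suppose that $(f_n)\subseteq F$ is independent, with constants $a<b$. On the closed set
$$Y=\{x: f_n(x)\notin(a,b)\text{ for all }n\},$$
define $\pi:Y\to\{0,1\}^{\mathbb N}$ by $\pi(x)_n=0$ if $f_n(x)\le a$ and $\pi(x)_n=1$ if $f_n(x)\ge b$. This map is continuous, and it is onto by compactness. By Zorn's lemma and compactness, there is a minimal closed $A\subseteq Y$ with $\pi(A)=\{0,1\}^{\mathbb N}$.

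Let $U\subseteq A$ be nonempty and relatively open. The proper closed set $\pi(A\setminus U)$ misses a cylinder, so $\pi(U)$ contains that cylinder. Hence $U$ contains points $x,y$ with
$$f_n(x)\le a,\qquad f_n(y)\ge b\qquad\text{for all large }n.$$
Thus (e) fails. Every pointwise cluster point $p$ of $(f_n)$ satisfies $p(x)\le a$ and $p(y)\ge b$, so (b) fails too.

Finally, choose $2^k$ points of $Y$ whose images begin with the $2^k$ different words of length $k$. Let $\mu_k$ be the uniform measure on these points. Then
$$\int|f_m-f_n|\,d\mu_k\ge\frac{b-a}{2}\qquad(m<n\le k).$$
A weak\* cluster point of $(\mu_k)$ satisfies this inequality for all $m<n$. So (g) fails. ∎

## 5. Systems and subshifts

**Lemma 4.** *Let $G\subseteq C(X)$ separate the points of a system $X$. Then $X$ is tame if and only if $gS$ is a tame family for every $g\in G$.*

*Proof.* By compactness, the entourages
$$\{(x,y):|g_i(x)-g_i(y)|\le\delta\text{ for }i\le k\},\qquad g_i\in G,\ \delta>0,\tag{1}$$
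form a base of the uniformity of $X$. By shrinking a relatively open set $k$ times, we see that $p:X\to X$ is fragmented if and only if every $g\circ p$, $g\in G$, is fragmented. Since $E$ is compact, the pointwise closure of $gS$ is $\{g\circ p:p\in E\}$. Now apply A(a)⇔(b). ∎

**B(1)⇔(2).** Use $G=C(X)$. Suppose $X$ is tame, and take a sequence $(s_n)$ and an entourage of the form (1). Applying A(d) $k$ times gives a subsequence along which each family $(g_is_n)_n$ is fragmented. Shrinking relatively open sets $k$ times shows that these translations are fragmented for the given entourage.

Conversely, B(2) and uniform continuity imply that every $fS$ satisfies A(e). So $X$ is tame by Lemma 4.

**B(1)⇒(9)⇒(7)⇒(8)⇒(2), for metric $X$.** Let $G=\{g_1,g_2,\dots\}$ separate points. Given $(s_n)$, use A(c) and a diagonal subsequence to make each pseudometric
$$\rho_i(x,y)=\sup_n|g_i(s_nx)-g_i(s_ny)|$$
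separable. Finitely many initial terms do not affect separability.

Given $\varepsilon>0$, choose an entourage (1) contained in $\{d\le\varepsilon\}$. Cover $X$ by countably many sets of diameter at most $\delta$ for $\max_{i\le k}\rho_i$. These sets have diameter at most $\varepsilon$ for $\sup_nd(s_nx,s_ny)$. This proves (9). Lemma 3 gives (9)⇒(7), and (7)⇒(8)⇒(2) is immediate.

**B(1)⇔(5), for metric $X$.** This is a translation of the definition. Baire's classical theorem [K, Theorem 24.15] says that a map between compact metric spaces is of class 1 exactly when its restriction to each nonempty closed set has a continuity point. Such a map is clearly fragmented. Conversely, let $p$ be fragmented and $A$ nonempty and closed. The relatively open $U\subseteq A$ with $\operatorname{diam}p(U)\le1/k$ have dense union in $A$. Intersecting these unions over $k$ gives a continuity point.

**D(1)⇔(2).** Put $f(x)=x(e)$. Then $fS$ is the family of coordinate functions, which is invariant and separates points. By Lemma 4, $X$ is tame exactly when $fS$ satisfies A(c).

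For countably infinite $K\subseteq S$, the pseudometric $\sup_{s\in K}|x(s)-y(s)|$ is zero when $\pi_K(x)=\pi_K(y)$, and at least 1 otherwise. It is therefore separable exactly when $\pi_K(X)$ is countable. So A(c) for $fS$ is D(2).

This proves the characterizations by eventual fragmentability and by countable projections. It remains to treat representations and factors.

## 6. Representations

The next lemma is needed only because the action may fail to be jointly continuous.

**Lemma 5.** *Let $X$ be compact and $F\subseteq C(X)$ tame. If a net $(u_i)$ in $F$ converges pointwise to $u\in C(X)$, then $\int u_i\,d\mu\to\int u\,d\mu$ for every Radon probability measure $\mu$.*

*Proof.* The family $F-u$ is tame by A(f), so assume $u=0$. Bounded subsets of $L^2(\mu)$ are relatively weakly compact. It therefore suffices to show that if a subnet, again denoted $(u_i)$, converges weakly to $h$, then $h=0$.

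Suppose not. After changing signs if necessary, $D=\{h>b\}$ has positive measure for some $b>0$. Let $A$ be the support of $\mu|_D$. Every nonempty relatively open $U\subseteq A$ has $\mu(U\cap D)>0$, so
$$\int_{U\cap D}u_i\,d\mu\longrightarrow\int_{U\cap D}h\,d\mu>b\,\mu(U\cap D).$$
Thus, eventually, $u_i>b$ somewhere on $U$. At any fixed point of $U$, eventually $u_i<b/2$. So $u_i$ eventually splits $U$ at $(b/2,b)$. Lemma 1 now contradicts tameness. ∎

**Proposition 6.** *Let $X$ be a system.*

- (i) *In a representation on a Rosenthal space $V$, the functions $x\mapsto\langle v,\alpha(x)\rangle$ form a tame family as $v$ ranges over any bounded subset of $V$.*
- (ii) *Every nonempty invariant tame family $F\subseteq C(X)$ is represented on a Rosenthal space $V$. The representation is faithful if $F$ separates points. The space $V$ is separable if $X$ is metrizable, and its orbit maps are norm continuous if the action on $X$ is jointly continuous.*

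*Proof.* (i) Suppose a bounded sequence $(v_n)$ gives independent functions, with constants $a<b$. Given scalars $c_1,\dots,c_k$, choose $x$ where the $n$th function is $>b$ if $c_n\ge0$ and $<a$ otherwise. Choose $y$ with the opposite pattern. Then
$$(b-a)\sum|c_n|\le\Big\langle\sum c_nv_n,\alpha(x)-\alpha(y)\Big\rangle\le2\sup_{z\in X}\|\alpha(z)\|\,\Big\|\sum c_nv_n\Big\|.$$
So $(v_n)$ is equivalent to the unit basis of $\ell_1$, a contradiction.

(ii) *The space.* Let $W$ be the absolutely convex hull of $F$, and let $B$ be the unit ball of $C(X)$. For $n\ge1$, the Minkowski functional $\|\cdot\|_n$ of
$$U_n=2^nW+2^{-n}B$$
is an equivalent norm on $C(X)$. Put
$$V=\Big\{v\in C(X):\|v\|_V^2:=\sum_n\|v\|_n^2<\infty\Big\}.$$
This is the closed subspace of constant sequences in the $\ell_2$-sum of the spaces $(C(X),\|\cdot\|_n)$. Hence $V$ is a Banach space, its inclusion in $C(X)$ is bounded, and it is separable if $X$ is metrizable.

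For $f\in F$ we have $\|f\|_n\le2^{-n}$, so $F$ lies in the unit ball $B_V$. Since $U_ns\subseteq U_n$, each $s\in S$ acts on $V$ as a contraction. Let $\nu$ be the inclusion of $F$, and let $\alpha(x)$ be evaluation at $x$. The map $\alpha$ is bounded, weak\* continuous and equivariant. It is injective if $F$ separates points.

*The ball $B_V$ is a tame family.* Fix a Radon probability measure $\mu$. By A(g), $F$ is totally bounded in $L^1(\mu)$, and hence so is its absolutely convex hull $W$. For every $n$,
$$B_V\subseteq2U_n=2^{n+1}W+2^{1-n}B.$$
So $B_V$ is totally bounded in $L^1(\mu)$, and A(g) applies.

*Measures are norm dense in $V^*$.* By Hahn–Banach, every $\varphi\in V^*$ extends to the $\ell_2$-sum. Thus $\varphi(v)=\sum_n\int v\,d\mu_n$ for signed Radon measures $\mu_n$ whose norms, dual to $\|\cdot\|_n$, are square summable. The partial sums are given by signed measures and converge to $\varphi$ in norm.

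*The space $V$ is Rosenthal.* By A(f), every sequence in $B_V$ has a subsequence converging pointwise on $X$. By dominated convergence and the density of measures, this subsequence is weakly Cauchy in $V$. The unit basis of $\ell_1$ has no weakly Cauchy subsequence, so $V$ does not contain $\ell_1$.

*Continuity.* Let $s_i\to s$ and $v\in B_V$. Then $vs_i\to vs$ pointwise within the tame family $B_V$. Lemma 5 and the density of measures give weak convergence in $V$. If the action is jointly continuous, then $vs_i\to vs$ uniformly, hence in each $\|\cdot\|_n$. The bound $\|vs_i-vs\|_n\le2\|v\|_n$ then gives convergence in $\|\cdot\|_V$. ∎

We can now finish the proofs.

**B(3)⇒(1).** The functions $x\mapsto\langle v,\alpha(x)\rangle$ arising from representations on Rosenthal spaces separate points. Their orbits are tame by Proposition 6(i), so Lemma 4 applies. In particular, every WRN system is tame.

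**Theorem C.** Proposition 6 gives (2)⇔(3). Composition with a surjection preserves and reflects independence. Hence Lemma 4, applied to a tame factor, gives (1)⇒(2).

Under (2), the same observation shows that the coordinate functions on $X_f$ form a tame family. This family is invariant and separates points, so Proposition 6(ii) gives (4). The function $f$ comes from the $e$-coordinate of $X_f$, so (4)⇒(5). Finally, (5)⇒(1) because WRN systems are tame.

**The rest of Theorem B.** Lemma 4 and Theorem C give (1)⇔(4). Under (4), the factors $X_f$ are WRN and separate points, which gives (3).

Suppose $X$ is metric and tame. Choose a separating sequence $g_i\in C(X)$ with $\|g_i\|_\infty\le2^{-i}$, and put $F=\bigcup_ig_iS$. Each finite subunion satisfies A(g), and the remaining functions are uniformly small. So $F$ satisfies A(g), and Proposition 6(ii) gives (6). The implication (6)⇒(3) is trivial.

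**D(1)⇔(3).** If $X$ is tame, apply Proposition 6(ii) to the coordinate functions. Conversely, WRN systems are tame.

Theorems A–D are proved. ∎

## 7. Two consequences

For a subshift $X\subseteq\{0,1\}^S$, compactness shows that the coordinates in a countably infinite set $K$ are independent exactly when $\pi_K(X)=\{0,1\}^K$. Thus either $X$ has a full projection on some infinite set, or it satisfies D(2). For $S=\mathbb Z$, this is the dichotomy derived in [GM, Section 6] from the independence theory of Kerr and Li [KL].

The appendix of [GM] proves the following theorem of Todorčević using the Galvin–Prikry theorem. It too follows quickly.

**Corollary 7.** *The space $\beta\mathbb N$ does not embed in the dual of a Rosenthal space with the weak\* topology.*

*Proof.* Identify $\mathbb N$ with the set of finite unions $J$ of open intervals with rational endpoints. For $t\in\mathbb R$, let $\chi_t:\beta\mathbb N\to\{0,1\}$ be the continuous extension of $J\mapsto1_J(t)$. Any finitely many distinct $\chi_t$ take all possible patterns of values.

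Suppose an embedding exists. Its image is bounded, so Proposition 6(i), with trivial $S$, gives a tame family $F\subseteq C(\beta\mathbb N)$ that separates points. By Stone–Weierstrass, each $\chi_t$ is uniformly within $1/3$ of a polynomial with rational coefficients in members of $F$.

There are only countably many such polynomials. Hence there are distinct $t_1,t_2,\dots$ and a single polynomial $P$ with
$$\|\chi_{t_n}-P(f_{n,1},\dots,f_{n,k})\|_\infty\le\tfrac13,\qquad f_{n,j}\in F.$$
By A(f), pass to a subsequence along which all $k$ sequences $(f_{n,j})_n$ converge pointwise. Then $\chi_{t_n}(x)$ is eventually constant for every $x$. But compactness gives a point at which these values alternate between 0 and 1. ∎
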